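\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[square,sort]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MMS}{\mathrm{MMS}}

\title{A Short Proof of the Maximin Share Guarantee\\ for Mixed Divisible and Indivisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit maximin share (MMS) fairness when indivisible goods are allocated together with a heterogeneous cake.
Bei, Liu, Lu and Wang proved that an $\alpha$-MMS allocation always exists, for an explicit $\alpha$ that grows from $1/2$ to $1$ with the value of the cake, and that this guarantee can be attained in polynomial time up to a factor of $1-\epsilon$.
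We give a short, self-contained proof of both statements.
A knife moves once across the cake, and each agent stops it when the piece it has passed, together with her favorite remaining good, reaches her target.
Bag filling serves the other agents, and the analysis consists of adding two inequalities.
The proof needs no homogeneous substitute for the cake, no weighted proportional division, and no approximation scheme for maximin shares.
It also removes the factor $1-\epsilon$ and gives every agent a connected piece of cake.
\end{abstract}

\section{Introduction}

Fair division asks how to share resources among agents who value them differently.
When the resource is a divisible \emph{cake}, each of $n$ agents can be given a $1/n$ fraction of her total value~\citep{DubinsSp61}.
With \emph{indivisible} goods this is impossible, and a standard substitute is the \emph{maximin share (MMS)} of \citet{Budish11}: the value an agent can secure by splitting the goods into $n$ bundles and keeping the worst one.
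Even these shares cannot always be met simultaneously~\citep{KurokawaPrWa18}, so one looks for \emph{$\alpha$-MMS allocations}, in which every agent gets an $\alpha$ fraction of her share.

\citet{BeiLiLu21} studied this problem for \emph{mixed goods}, that is, indivisible goods together with a cake $C$.
Their main theorem (Theorem~4.1 in the arXiv version) quantifies how much the cake helps.
It states that an $\alpha$-MMS allocation exists for
\begin{equation}\label{eq:alpha}
\alpha=\min\left\{1,\ \frac12+\min_{i}\frac{u_i(C)}{2(n-1)\MMS_i}\right\},
\end{equation}
where $u_i$ and $\MMS_i$ are the utility function and maximin share of agent $i$.
It also states that, for every constant $\epsilon>0$, a ratio $\alpha'\ge\alpha$ and a $(1-\epsilon)\alpha'$-MMS allocation can be computed in polynomial time.

Their proof has three stages.
The first replaces the cake by a homogeneous one, removes the large goods, and fills bags that are topped up with cake.
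The second turns the resulting fractions into pieces of the real cake, using a protocol for weighted proportional division~\citep{CsehFl20}.
The third discretizes the cake and estimates the maximin shares with the approximation scheme of \citet{Woeginger97}.
This suggests two questions:
\begin{enumerate}
\item Can the guarantee be reached by cutting the heterogeneous cake directly?
\item Can the allocation and the ratio $\alpha'$ be computed without an approximation scheme?
\end{enumerate}

\subsection{Our Results}

We answer both questions affirmatively, and so obtain a proof of the whole theorem that invokes no outside result.

Our algorithm is a moving knife followed by bag filling.
Its distinguishing rule is that an agent evaluates the piece under the knife together with \emph{her favorite remaining good}.
Let $v$ be an agent's value for the best good that survives the knife phase.
In her eyes, each bag overshoots her target by less than $v$, while each piece of cake falls short of it by at least $v$.
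Thus a small $v$ means that the bags waste little, and a large $v$ means that the cake serves many agents.
Comparing the two effects proves that she is served (Lemma~\ref{lem:served}).

The comparison leaves some slack, enough to replace the maximin shares by upper bounds that are computed by sorting.
As a result, the computational statement holds with $\epsilon=0$.
The algorithm makes $O(n^2)$ queries and gives each agent one interval of cake.

\subsection{Further Related Work}

The moving knife is due to \citet{DubinsSp61}, and bag filling is a standard tool for MMS allocations~\citep{GhodsiHaSe21,GargMcTa19}.
Completing a bundle with the shortest acceptable prefix of the cake already appears in \citet{BeiLiLu21}, for a homogeneous cake.
Letting agents take their favorite remaining goods is familiar from the reduction to ordered instances of \citet{BouveretLe16}.
Our upper bound on the maximin share is the \emph{truncated proportional share} of \citet{BabaioffEzFe22}, extended to mixed goods.
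From them we also take the idea of bounding a maximin share from below by running an allocation algorithm on $n$ copies of one agent.

The closest algorithm we know is that of \citet{LiLiLi24}, who combine bag filling with a moving knife on a heterogeneous cake and, as we do, bound the value of the cake by counting the rounds that use it.
They fill each bag with goods before adding cake, and their objective is proportionality up to a fraction of one good.
The contribution here is the favorite-good rule together with the analysis that derives the MMS theorem from it.
We are not aware of an earlier alternative to the original proof.

For indivisible goods, the ratio $7/9$ is now attainable~\citep{HuangZh25}, as are ratios tending to $1$ as $n$ grows~\citep{LinLiTa26}.
By a reduction of \citet{BeiLiLu21}, such existence results carry over to mixed goods.
They improve on~\eqref{eq:alpha} when the cake is small, but do not give the full share that~\eqref{eq:alpha} promises when it is large.
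See \citet{LiuLuSu24} for a survey of mixed fair division.

\section{Preliminaries}

There is a set $N$ of $n\ge2$ agents, a set $M$ of $m$ indivisible goods, and a cake $C=[0,1]$; we write $G=M\cup C$.
From now on, ``good'' means an element of $M$.
A \emph{bundle} is a set of goods together with a finite union of intervals of $C$.
Agent $i$ has a non-negative additive utility function $u_i$, which on the cake is given by an integrable density.
In particular, $u_i([a,x])$ is continuous in $x$, and intervals that share only an endpoint count as disjoint.
An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $G$ into bundles, with $A_i$ going to agent $i$.

\begin{definition}[$\alpha$-MMS]
The \emph{maximin share} $\MMS_i$ is the maximum of $\min_j u_i(P_j)$ over all partitions $(P_1,\dots,P_n)$ of $G$ into bundles.
An allocation is \emph{$\alpha$-MMS} if $u_i(A_i)\ge\alpha\cdot\MMS_i$ for all $i\in N$.
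\end{definition}

Agents with $\MMS_i=0$ impose no constraint and are omitted from the inner minimum in~\eqref{eq:alpha}.
If all agents are omitted, then $\alpha=1$.

\begin{definition}[Truncated proportional share]
For $i\in N$, let
\begin{equation}\label{eq:tau}
\tau_i=\min\left\{\frac{u_i(G\setminus S)}{n-|S|}\ :\ S\subseteq M,\ |S|<n\right\}.
\end{equation}
\end{definition}

In any partition of $G$ into $n$ bundles, at least $n-|S|$ bundles avoid $S$, and the worst of these is worth at most $u_i(G\setminus S)/(n-|S|)$ to agent $i$.
Hence $\MMS_i\le\tau_i$.

\paragraph{Input Representation and Query Model}
We use the model of \citet{BeiLiLu21}.
The values $u_i(g)$ and $u_i(C)$ are rational numbers of total length at most $L$ bits.
The cake is accessed through unit-time Robertson--Webb queries.
An \emph{evaluation} query returns $u_i([a,x])$, and a \emph{cut} query returns the leftmost $x$ at which $u_i([a,x])$ equals a given value.

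\section{An Algorithm for Computing Approximate MMS Allocations}

We prove the theorem of \citet{BeiLiLu21} in the following stronger form.

\begin{theorem}\label{thm:main}
Every mixed goods instance has an $\alpha$-MMS allocation, with $\alpha$ as in~\eqref{eq:alpha}.
Moreover, a ratio $\alpha'\ge\alpha$ and an $\alpha'$-MMS allocation can be computed in time polynomial in $n$, $m$ and $L$.
The computation uses $O(n^2)$ Robertson--Webb queries, and each agent's share of the cake is a single, possibly empty, interval.
\end{theorem}

Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:analysis} shows that it serves every agent, which already yields the existence statement.
Section~\ref{sec:comp} supplies the ratio $\alpha'$ and the running time.

\subsection{The Algorithm}\label{sec:alg}

For each agent $i$, define $s_i$ and the \emph{target} $t_i$ by
\begin{equation}\label{eq:target}
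s_i=\frac{u_i(C)}{n-1},\qquad
t_i=\min\left\{\tau_i,\ \frac{2\tau_i+s_i}{3},\ \frac{\tau_i}{2}+s_i\right\}.
\end{equation}
An agent \emph{waits} until she is \emph{served} with a bundle that meets her target.
At any moment, $F_i$ denotes the set consisting of one unallocated good of greatest value to agent $i$, with $F_i=\emptyset$ if no goods are left.
The procedure is given as Algorithm~\ref{alg:main}; all ties are broken arbitrarily.

\begin{algorithm}[ht]
\caption{Moving Knife with a Favorite Good}\label{alg:main}
\DontPrintSemicolon
$a\leftarrow0$\;
\tcp{Phase 1: moving knife.}
\While{some waiting agent $i$ has $u_i(F_i\cup[a,1])\ge t_i$}{
Each such agent $i$ marks the leftmost $x_i\ge a$ with $u_i(F_i\cup[a,x_i])\ge t_i$.\;
Serve an agent $j$ whose mark is leftmost with $F_j\cup[a,x_j]$, and set $a\leftarrow x_j$.\;
}
\tcp{Phase 2: bag filling.}
$B\leftarrow[a,1]$\;
\ForEach{unallocated good $g$}{
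Add $g$ to $B$.\;
\lIf{some waiting agent $j$ has $u_j(B)\ge t_j$}{serve $j$ with $B$, and set $B\leftarrow\emptyset$.}
}
Add $B$ to the bundle of the agent served last.\;\label{line:last}
\end{algorithm}

\subsection{The Analysis}\label{sec:analysis}

\begin{lemma}\label{lem:served}
Algorithm~\ref{alg:main} serves every agent.
\end{lemma}

\begin{proof}
Suppose that agent $i$ is still waiting when Phase~2 ends, and write $u,\tau,s,t$ for $u_i,\tau_i,s_i,t_i$.
Let $v=u(F_i)$ at the end of Phase~1.
Let $p$ be the number of rounds of Phase~1 in which the knife moves (that is, $x_j>a$), let $S$ be the set of goods given away in its other rounds, and let $q$ be the number of bags given away in Phase~2.
At most $n-1$ agents are served, so
\[
|S|+p+q\le n-1.
\]

\emph{Phase 1.}
Consider a round in which the knife moves from $a$ to $x_j$.
Agent $i$ did not mark a point before $x_j$, so $u(F_i\cup[a,y])<t$ for all $y\in[a,x_j)$.
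By continuity, $u(F_i)+u([a,x_j])\le t$.
In this round $u(F_i)\ge u(F_j)$, and $u(F_i)\ge v$ because the set of unallocated goods only shrinks.
Hence the bundle given away is worth at most $t$ to her, and its cake is worth at most $t-v$.
By the stopping condition, the cake left at the end of the phase is worth less than $t-v$; in particular, $t>0$.

\emph{Phase 2.}
The bag is worth less than $t$ to her at the start, and again after each iteration, since it has then been either emptied or refused by her.
Each good added is worth at most $v$, so each bag given away is worth less than $t+v$.

Now $G\setminus S$ consists of the $p$ knife bundles, the $q$ bags, and the final content of $B$.
By~\eqref{eq:tau},
\[
(p+q+1)\tau\le(n-|S|)\tau\le u(G\setminus S)<pt+q(t+v)+t.
\]
The cake, which is worth $(n-1)s\ge(p+q)s$, consists of $p+1$ intervals worth at most $t-v$ each.
We have thus shown
\begin{equation}\label{eq:two}
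q\,v>(p+q+1)(\tau-t)
\qquad\text{and}\qquad
(p+1)(t-v)\ge(p+q)\,s.
\end{equation}
Since $t\le\tau$, the first inequality forces $q\ge1$.
\begin{itemize}
\item If $q\le p+1$, then \eqref{eq:two} gives $v>2(\tau-t)$ and $t-v\ge s$. Adding them yields $t>(2\tau+s)/3$.
\item If $q\ge p+2$, then \eqref{eq:two} gives $v>\tau-t$ and $t-v\ge2s$. Adding them yields $t>\tau/2+s$.
\end{itemize}
Either conclusion contradicts~\eqref{eq:target}.
\end{proof}

Since $\tau_i\ge\MMS_i$, we obtain a guarantee for each agent separately.

\begin{corollary}\label{cor:each}
Algorithm~\ref{alg:main} returns an allocation in which every agent $i$ has
\[
u_i(A_i)\ge\min\left\{\MMS_i,\ \frac{2\MMS_i+s_i}{3},\ \frac{\MMS_i}{2}+s_i\right\}
\ge\min\left\{\MMS_i,\ \frac{\MMS_i+s_i}{2}\right\}\ge\alpha\cdot\MMS_i.
\]
\end{corollary}

The middle inequality is an equality when $s_i=0$ or $s_i\ge\MMS_i$, and is strict otherwise.
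For example, $s_i=\MMS_i/4$ secures $3/4$ of the share, where~\eqref{eq:alpha} promises at most $5/8$.

\subsection{Computation}\label{sec:comp}

\paragraph{The Ratio $\alpha'$}
Along with the allocation, we output
\[
\alpha'=\min\{t_i/\tau_i : i\in N,\ \tau_i>0\},
\]
or $\alpha'=1$ if every $\tau_i$ is zero.
The allocation is $\alpha'$-MMS, since $u_i(A_i)\ge t_i\ge\alpha'\tau_i\ge\alpha'\MMS_i$.

To prove that $\alpha'\ge\alpha$, fix an agent $i$ with $\tau_i>0$ and again drop the index.
Lemma~\ref{lem:served}, applied to $n$ copies of this agent, partitions $G$ into $n$ bundles that she values at $t$ or more.
Therefore $\MMS_i\ge t\ge\tau/2>0$, and so
\[
\alpha\le\min\left\{1,\ \frac12+\frac{s}{2t}\right\}.
\]
The right-hand side is at most $t/\tau$, whichever term attains the minimum in~\eqref{eq:target}:
\begin{itemize}
\item if $t=\tau$, then $t/\tau=1$;
\item if $t=(2\tau+s)/3$, then $\frac12+\frac{s}{2t}=2-\frac{\tau}{t}\le\frac{t}{\tau}$ by the AM--GM inequality;
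\item if $t=\tau/2+s$, then $\frac12+\frac{s}{2t}\le\frac12+\frac{s}{\tau}=\frac{t}{\tau}$.
\end{itemize}

\paragraph{Time Complexity Analysis}
Among sets $S$ of a given size, the minimum in~\eqref{eq:tau} is attained by agent $i$'s most valuable goods.
Sorting her goods therefore yields $\tau_i$ and $t_i$, and one pass through the sorted list maintains $F_i$.
Phase~1 has at most $n$ rounds, and each test or mark costs at most one query per agent.
Phase~2 makes at most $nm$ comparisons and needs only the values $u_i([a,1])$ from the last test of Phase~1.
The total is $O(n^2)$ queries and $O(n^2+nm\log m)$ further operations.
Answers to queries are only compared or passed to later queries.
Every other number is obtained from sums of input values and integers at most $n$ by a constant number of arithmetic operations, so it has polynomial bit length.

Finally, each agent is served with at most one interval.
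If $B$ contains cake at line~\ref{line:last}, then no bag was given away, so the agent served last holds the interval ending at $a$, which adjoins $[a,1]$.
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion and Future Work}

The MMS guarantee for mixed goods follows from one pass of a knife and one pass of bag filling, provided that each agent pairs the cake with her favorite remaining good.
The two inequalities in~\eqref{eq:two} account for both the existence of the allocation and the computation of its ratio.

Like the original theorem, Corollary~\ref{cor:each} promises agent $i$ her full share only when $u_i(C)\ge(n-1)\MMS_i$.
It would be interesting to determine the least amount of cake that suffices, with and without connected pieces.
Another question is whether the favorite-good rule can be combined with the recent algorithms for indivisible goods to improve the ratio for every amount of cake.

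\end{document}
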